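# Missing-energy decays of kaons and hyperons for an arbitrary dark sector

Claude

*Autonomous unpublished manuscript*

## Abstract

Searches for light new physics in kaon and hyperon decays are usually interpreted one model at a time. We derive relations among the missing-energy channels that hold for any local dark sector coupled to $s\to d$ quark bilinears. For missing masses below 219 MeV, the spectra of $K^+\to\pi^++{\rm inv}$ and $K^+\to\pi^+\pi^0+{\rm inv}$ together bound every other such channel. Neither mode can be omitted, and the mass range cannot be extended. We obtain the optimal coefficients for hyperon decays at leading order in the chiral and heavy-baryon expansions. We also determine when CP violation in the decay can evade the Grossman-Nir bound. For a local portal and an invisible dark sector it cannot. If some dark states decay visibly, two scalars suffice for an arbitrarily large violation.

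## 1 Introduction

Kaon and hyperon decays with missing energy test dark sectors lighter than a few hundred MeV. Goudzovski et al. [1] organized this field by surveying representative models, listing their signatures, and selecting flagship measurements. A survey cannot show that the selected measurements are sufficient, since an unlisted model, or interference among couplings, might avoid them.

Earlier comparisons between channels fix the dark final state. Kamenik and Smith [2] classified the operators for dark particles of low spin. Kaon and hyperon rates have been compared for fermion pairs [3,4], scalar pairs [5], axions [6] and massless dark photons [7]. More recent studies treat massive vectors with one coupling at a time [8], and three-body kaon decays to axion-like particles [9] or dipole-coupled vectors [10].

The best-known general relation is the Grossman-Nir (GN) bound on $K_L\to\pi^0+{\rm inv}$ [11]. Several ways around it are known [12–14]. One was left open in Section 2.7 of Ref. [1]: light states could supply a strong phase, making the $K^+$ and $K^-$ rates differ. That review gives neither a model nor an impossibility proof, and we have not found either elsewhere.

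In this paper we do the following.

*i)* We reduce an arbitrary dark sector to a positive matrix of spectral functions of the missing mass $m$.

*ii)* We settle the question of CP violation in the decay for local portals, with a no-go result for invisible dark sectors and a counterexample when visible decays are allowed.

*iii)* We show that, for $m<m_K-2m_\pi$, every $s\to d+{\rm inv}$ mode $i$ obeys

$$
\sqrt{\frac{d\mathcal B_i}{dm^2}}\le\sqrt{a_i(m)\,\frac{d\mathcal B_\pi}{dm^2}}+\sqrt{b_i(m)\,\frac{d\mathcal B_{\pi\pi}}{dm^2}} . \tag{1}
$$

Here $\mathcal B_\pi=\mathcal B(K^+\to\pi^++{\rm inv})$ and $\mathcal B_{\pi\pi}=\mathcal B(K^+\to\pi^+\pi^0+{\rm inv})$. The coefficients are finite and depend only on Standard Model (SM) quantities.

Equation (1) is the main result. It includes all interference terms, and it applies equally to single particles, pairs and strongly coupled dark showers.

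Section 2 sets up the framework, and Section 3 treats the GN bound. Section 4 derives Eq. (1), which Section 5 applies to hyperons. Section 6 lists the resulting experimental priorities, and Section 7 concludes.

## 2 General dark sectors

### 2.1 The portal

We consider

$$
\mathcal L=\mathcal K+\mathcal K^\dagger,\qquad 
\mathcal K=\sum_\Gamma(\bar d\,\Gamma s)\,\mathcal O_\Gamma,\qquad 
\Gamma\in\{1,\gamma_5,\gamma^\mu,\gamma^\mu\gamma_5,\sigma^{\mu\nu}\}. \tag{2}
$$

The $\mathcal O_\Gamma$ are arbitrary local operators of a unitary, Poincaré-invariant quantum field theory, with vacuum expectation values subtracted. They need not be hermitian. Neutrinos count as part of this sector, so the short-distance SM amplitude is included.

We work to first order in the portal and to all orders in the dark interactions. Hadronic matrix elements are taken in the isospin limit. Rates are summed over spins and orientations.

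Equation (2) does not cover charged-current modes or dark baryons. It also omits flavor-conserving portals that act through long-distance weak transitions.

### 2.2 Equality of conjugate spectra

If the rate is summed over all dark states, then

$$
\frac{d\Gamma(K^+\to\pi^+X)}{dm^2}=\frac{d\Gamma(K^-\to\pi^-X)}{dm^2},\qquad
\frac{d\Gamma(K^+\to\pi^+\pi^0X)}{dm^2}=\frac{d\Gamma(K^-\to\pi^-\pi^0X)}{dm^2}. \tag{3}
$$

This is an application of the standard CPT constraint on sets of channels closed under rescattering [15].

Let $\Pi_F^{\rm out}$ project on a set $F$ of outgoing hadronic states. Let $\Pi_I$ project on dark states with mass in an interval $I$. The $K^-$ rate is proportional to the real number

$$
\langle K^-|\,\mathcal K^\dagger(0)\,(\Pi_F^{\rm out}\otimes\Pi_I)\,\delta^4(\hat P-p_K)\,\mathcal K(0)\,|K^-\rangle .
$$

Apply the CPT operator of the two decoupled sectors. It exchanges $K^-$ with $K^+$ and $\mathcal K(0)$ with $\mathcal K^\dagger(0)$. It preserves four-momentum in each sector, and hence preserves $\Pi_I$. It maps $\Pi_F^{\rm out}$ to $\Pi_{\bar F}^{\rm in}$.

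The last projector equals $\Pi_{\bar F}^{\rm out}$ whenever $\bar F$ is closed under strong rescattering. This holds for one pion. It also holds for $\pi^\pm\pi^0$ below $m_K$, because G parity forbids three pions and energy conservation forbids four. This proves Eq. (3).

### 2.3 Reduction to single particles

Let $q$ be the missing momentum, with $q^2=m^2>0$, and define

$$
V^\mu=\bar d\gamma^\mu s,\quad A^\mu=\bar d\gamma^\mu\gamma_5s,\quad 
T^\mu=\frac{q_\nu}{m}\,\bar d\,i\sigma^{\mu\nu}s,\quad 
T_5^\mu=\frac{q_\nu}{m}\,\bar d\,i\sigma^{\mu\nu}\gamma_5s .
$$

The Ward identities express $\bar ds$ and $\bar d\gamma_5s$ through $q\cdot V$ and $q\cdot A$. In the rest frame of $q$, six rotational multiplets therefore remain:

$$
0^+:\ V^0,\qquad 0^-:\ A^0,\qquad 1^-:\ (\mathbf V,\mathbf T),\qquad 1^+:\ (\mathbf A,\mathbf T_5). \tag{4}
$$

A single boson of mass $m$ and spin 0 or 1 couples to the multiplets of its spin with coefficients $g$. Its partial width in a mode $i$ is $g^\dagger R_i(m)\,g$. This defines a positive semidefinite $6\times6$ matrix $R_i$. Parity conservation in the hadronic matrix elements makes $R_i$ block diagonal in $J^P$.

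For a general dark sector,

$$
\frac{d\Gamma_i}{dm^2}={\rm Tr}\,[\rho(m^2)R_i(m)],\qquad\rho\ge0, \tag{5}
$$

with the same $\rho$ in every $s\to d$ mode.

To see this, let $\mathcal O_a$ be the dark operators multiplying the multiplets (4). Summing the squared amplitude over dark states produces the positive semidefinite matrix

$$
W_{ab}(q)=\sum_X(2\pi)^4\delta^4(q-p_X)\,\langle0|\mathcal O_a^\dagger|X\rangle\langle X|\mathcal O_b|0\rangle .
$$

In the rest frame of $q$ it commutes with rotations. By Schur's lemma it does not connect different spins, and it equals $2\pi\rho_{ba}(m^2)$ times the identity in the spin indices. Finally,

$$
2\pi\,\frac{d^4q}{(2\pi)^4}=dm^2\,\frac{d^3q}{(2\pi)^32q^0},
$$

which is $dm^2$ times the phase space of one particle of mass $m$. This gives Eq. (5).

The argument is the Källén-Lehmann construction, used for hidden sectors in related forms in Refs. [16,17]. Stable particles give delta functions in $\rho$. Axions and massless dark photons are the $m\to0$ limits of the spin-0 and tensor entries, with $g\propto m$.

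## 3 The Grossman-Nir bound and CP violation in the decay

### 3.1 Invisible dark sectors

Fix the pion momentum. Let $\psi_\pm$ be the vectors in the dark Hilbert space whose components are the $K^\pm\to\pi^\pm X$ amplitudes. Equation (3) states that $\|\psi_+\|=\|\psi_-\|$.

Write $K_L=cK^0+\bar c\bar K^0$, with $|c|^2+|\bar c|^2=1$. For a $\Delta I=1/2$ portal, isospin gives

$$
\psi_L=\frac{c\,\psi_++\bar c\,\psi_-}{\sqrt2}, \tag{6}
$$

where conventional phases are absorbed into $c$ and $\bar c$. Since $|c|+|\bar c|\le\sqrt2$, the triangle inequality gives $\|\psi_L\|\le\|\psi_+\|$. If all dark states are invisible, then

$$
\frac{d\mathcal B(K_L\to\pi^0+{\rm inv})}{dm^2}\le r\,\frac{d\mathcal B(K^+\to\pi^++{\rm inv})}{dm^2},\qquad r=\frac{\tau_L}{\tau_+}\simeq4.1 . \tag{7}
$$

The familiar value 4.3 includes the isospin-breaking corrections appropriate to $\nu\bar\nu$.

No assumption about CP violation in mixing or decay has been made. Dark rescattering can generate asymmetries in individual channels, but they cancel at each missing mass. Cuts on $m$ therefore cannot expose them.

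The proof of Eq. (3) used only the locality of $\mathcal K$. Equation (7) thus holds for every local $\Delta I=1/2$ portal, including gluonic and four-quark operators.

### 3.2 Dark sectors with visible decays

Suppose now that some narrow dark states decay to visible particles. The probability of remaining invisible is then described by an operator $E$ on the dark Hilbert space, with $0\le E\le1$.

Apply the triangle inequality to $E^{1/2}\psi_L$, take $|c|=|\bar c|$, and use $\|E^{1/2}\psi_-\|\le\|\psi_-\|=\|\psi_+\|$. In any mass window this gives

$$
\mathcal B_L^{\rm inv}\le\frac r4\left(\sqrt{\mathcal B_+^{\rm inv}}+\sqrt{\mathcal B_+^{\rm inv}+\mathcal B_+^{\rm vis}}\right)^2 . \tag{8}
$$

Here $\mathcal B_+^{\rm vis}$ is the branching ratio for $K^+\to\pi^+X$ followed by a visible decay. Exceeding Eq. (7) by a factor $Z>1$ therefore requires

$$
\mathcal B_+^{\rm vis}\ge4\,(Z-\sqrt Z)\,\mathcal B_+^{\rm inv}.
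$$

### 3.3 A two-scalar model

Arbitrarily large $Z$ does occur. We obtain the strong phase from the mixing of unstable states, as in resonant CP violation [18].

Take two real scalars of equal mass, with the portal

$$
\mathcal K=e^{i\vartheta}\,\bar ds\,(g_1\phi_1-ig_2\phi_2),\qquad g_{1,2}\in\mathbb R .
$$

Let $\phi_1$ decay to dark fermions with width $\gamma_1$, and let $\phi_2$ decay to photons with width $\gamma_2$. With a real mass mixing $\mu$, the evolution is governed by

$$
H=m+\begin{pmatrix}-i\gamma_1/2&\mu\\ \mu&-i\gamma_2/2\end{pmatrix}.
$$

We take both eigenstates to be narrow and to decay promptly, so that detector size plays no role.

Up to phases, $\psi_\pm=(g_1,\pm ig_2)$. By Eq. (6), $\vartheta$ can be chosen so that $\psi_L=(g_1,0)$. We normalize the couplings so that $g_1^2+g_2^2=\mathcal B_{\rm tot}$, the total $K^+\to\pi^+\phi$ branching ratio.

Write the evolving state as $e^{-imt}(\alpha,i\chi)$, with initial values $(\alpha,\chi)=(g_1,g_2)$. Then

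$$
\dot\alpha=-\tfrac12\gamma_1\alpha+\mu\chi,\qquad\dot\chi=-\tfrac12\gamma_2\chi-\mu\alpha .
$$

Let $I_1,I_2,I_{12}$ be the time integrals of $\alpha^2,\chi^2,\alpha\chi$. Integrating the derivatives of these three products gives

$$
g_1^2=\gamma_1I_1-2\mu I_{12},\qquad g_2^2=\gamma_2I_2+2\mu I_{12},\qquad 
g_1g_2=\tfrac12(\gamma_1+\gamma_2)I_{12}+\mu(I_1-I_2).
$$

Set $x=\gamma_1/(\gamma_1+\gamma_2)$ and $y=2\mu/(\gamma_1+\gamma_2)$. Solving for the invisible yield gives

$$
\gamma_1I_1=x\,g_1^2+\frac{x\,[(1-x)g_1+y\,g_2]^2}{x(1-x)+y^2}. \tag{9}
$$

The $K^-$ yield follows from $g_2\to-g_2$. The $K_L$ yield follows from $g_2\to0$ and multiplication by $r$.

Choose $y=\sqrt{x(1-x)}$ and $(g_1,g_2)=\sqrt{\mathcal B_{\rm tot}}\,(\sqrt x,-\sqrt{1-x})$. The bracket in Eq. (9) then vanishes for $K^+$, and

$$
\mathcal B_+^{\rm inv}=x^2\,\mathcal B_{\rm tot},\qquad
\mathcal B_-^{\rm inv}=x(2-x)\,\mathcal B_{\rm tot},\qquad
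\mathcal B_L^{\rm inv}=\frac r2\,x(1+x)\,\mathcal B_{\rm tot}. \tag{10}
$$

Thus $Z=(1+x)/(2x)$, which is unbounded as $x\to0$. The portal is purely $\Delta I=1/2$, and both kaon decays are two-body decays.

For example, $x=0.01$ and $\mathcal B_{\rm tot}=5\times10^{-8}$ give $\mathcal B_+^{\rm inv}=5\times10^{-12}$ and $\mathcal B_L^{\rm inv}=1.0\times10^{-9}$. The first is below the NA62 limits [19], and the second is close to the KOTO limit [20]. A mass of 180 MeV lies outside the 207–350 MeV range of the NA62 diphoton search [21].

The model is an existence proof. It requires tuned couplings and a mass degeneracy finer than the widths, and we have not constructed an ultraviolet completion.

## 4 Signatures in charged kaon decays

We compute the matrices $R$ for $K^-$ decays. By Eq. (3) they also determine the $K^+$ spectra. Each matrix element is taken at its leading order in chiral perturbation theory (ChPT).

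Let $U=e^{i\varphi}\to LUR^\dagger$, with $\varphi=\sqrt2\,\Phi/F$, where $\Phi$ is the meson matrix and $F=92.2$ MeV. The non-anomalous currents are

$$
V^\mu=-\tfrac{i}{2}F^2[\varphi,\partial^\mu\varphi]_{32}+\dots,\qquad 
A^\mu=F^2\big(\partial^\mu\varphi-\tfrac16[\varphi,[\varphi,\partial^\mu\varphi]]\big)_{32}+\dots
$$

Without photons, the tensor current has one low-energy constant $t$ [22]. The bilinear $\bar d_R\sigma^{\mu\nu}s_L$ is proportional to the chiral projection of $[(\partial^\mu U\partial^\nu U^\dagger-\partial^\nu U\partial^\mu U^\dagger)U]_{32}$. Expanding it and its parity conjugate gives

$$
\bar d\sigma s=-itF^2(Y_2-\star Y_3),\qquad \bar d\sigma\gamma_5s=-itF^2(\star Y_2-Y_3), \tag{11}
$$

$$
Y_2^{\mu\nu}=[\partial^\mu\varphi,\partial^\nu\varphi]_{32},\qquad 
Y_3^{\mu\nu}=\tfrac i2\{\varphi,[\partial^\mu\varphi,\partial^\nu\varphi]\}_{32}.
$$

The dual is defined by $\star\sigma=\sigma\gamma_5$. Lattice QCD gives $t=f_T(0)/(m_K+m_\pi)\simeq0.66~{\rm GeV}^{-1}$ [23].

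### 4.1 The $K\to\pi+{\rm inv}$ decays

*This mode measures the $0^+$ coupling and one combination of the $1^-$ couplings.*

For $K^-(p)\to\pi^-(p')$, the currents give

$$
\langle V\rangle=p+p',\qquad\langle T\rangle=-tm\,(p+p')_\perp,
$$

where $\perp$ denotes projection orthogonal to $q$. With $p_\pi$ the pion momentum in the kaon rest frame,

$$
R_\pi^{0^+}=\frac{p_\pi(m_K^2-m_\pi^2)^2}{8\pi m_K^2m^2},\qquad 
R_\pi^{1^-}=\frac{p_\pi^3}{2\pi m^2}\,uu^T,\qquad u=(1,-tm). \tag{12}
$$

The $0^-$ and $1^+$ blocks vanish by parity. There is also a blind direction within the $1^-$ block, $n=(tm,1)$, along which the vector and dipole amplitudes cancel.

### 4.2 The $K\to2\pi+{\rm inv}$ decays

*This mode measures every coupling that the two-body mode misses.*

For $K^-(p)\to\pi^-(p_1)\pi^0(p_2)$, define $P=p_1+p_2$, $Q=p_1-p_2$, and

$$
s=P^2,\qquad\beta^2=1-\frac{4m_\pi^2}{s},\qquad w=m_K^2-s-m^2,\qquad\lambda=w^2-4sm^2 .
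$$

Two field orderings contribute to the cubic terms, $(K^-,\pi^0,\pi^+)$ and $(K^-,\pi^+,\pi^0)$, with weights $\pm2/F^3$. For incoming momenta $(k_a,k_b,k_c)$, the double commutator gives $-i(q-3k_b)$. The operator $Y_3$ gives $-\frac i2(k_a-k_c)\wedge k_b$, where $(k\wedge l)^{\mu\nu}=k^\mu l^\nu-k^\nu l^\mu$.

Summing the two orderings yields $\langle\bar d\sigma\gamma_5s\rangle=-(t/F)\,Q\wedge(p+P)$, and

$$
\langle A\rangle_\perp=-\frac iF\,Q_\perp,\qquad
\langle T_5\rangle=-\frac iF\,\frac tm\big[(w+m^2)Q-2(Q\cdot q)P\big]_\perp . \tag{13}
$$

Including the kaon pole, the spin-0 amplitude is [9]

$$
q\cdot\langle A\rangle=-\frac iF\,\frac{Q\cdot q}{1-m^2/m_K^2}.
$$

The $T$ amplitude follows by duality from that of $\bar d\sigma\gamma_5s$. The $V$ amplitude comes from the chiral anomaly. By isospin it is fixed by the $K^0\to\pi^-\pi^0e^+\nu$ form factor, $|H|=m_K^3/(4\pi^2F^3)$ [24]. In the rest frame of $q$, up to a common phase,

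$$
(\langle\mathbf V\rangle,\langle\mathbf T\rangle)=\frac{\mathbf Q\times\mathbf P}{F}\,v,\qquad v=(\kappa m,-2\eta t),\qquad\kappa=\frac1{4\pi^2F^2}. \tag{14}
$$

The argument below works for either value of the relative sign $\eta=\pm1$.

In the dipion rest frame, let $\theta$ be the angle between $\mathbf Q$ and $\mathbf q$, and let $\epsilon_L$ be the longitudinal polarization vector of $q$. Then

$$
Q\cdot q=-\tfrac12\beta\sqrt\lambda\cos\theta,\qquad 
Q\cdot\epsilon_L=-\frac{\beta w\cos\theta}{2m},\qquad 
P\cdot\epsilon_L=\frac{\sqrt\lambda}{2m}.
$$

The transverse part of $Q$ has length $\sqrt s\,\beta\sin\theta$. Up to phases, the longitudinal and transverse $1^+$ amplitudes are therefore $\beta\cos\theta\,e_L/F$ and $\sqrt s\,\beta\sin\theta\,e_T/F$, with

$$
e_L=\Big(\frac w{2m},\ \frac{t(w+4s)}2\Big),\qquad e_T=\Big(1,\ \frac{t(w+m^2)}m\Big).
$$

Introduce

$$
N=\frac1{768\pi^3m_K^3F^2},\qquad
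\langle\!\langle f\rangle\!\rangle=\int_{4m_\pi^2}^{(m_K-m)^2}ds\,\beta^3\sqrt\lambda\,f .
$$

Integration over the three-body phase space gives $R_{\pi\pi}^{0^+}=0$ and

$$
R_{\pi\pi}^{0^-}=\frac{N\langle\!\langle\lambda\rangle\!\rangle}{4m^2(1-m^2/m_K^2)^2},\qquad
R_{\pi\pi}^{1^-}=\frac{N\langle\!\langle s\lambda\rangle\!\rangle}{2m^2}\,vv^T,\qquad
R_{\pi\pi}^{1^+}=N\langle\!\langle e_Le_L^T+2s\,e_Te_T^T\rangle\!\rangle . \tag{15}
$$

### 4.3 The two-channel bound

Two determinants control the result:

$$
\det(e_L,e_T)=\frac{t\lambda}{2m^2},\qquad\det(u,v)=t\,(\kappa m^2-2\eta). \tag{16}
$$

The first is nonzero inside the phase space, so $R_{\pi\pi}^{1^+}$ is positive definite. The second is nonzero because $\kappa m^2<0.15$ for $m<219$ MeV. The kernels of the two kaon matrices are therefore

$$
\ker R_\pi=0^-\oplus1^+\oplus\mathbb Cn,\qquad 
\ker R_{\pi\pi}=0^+\oplus\mathbb Cn',\qquad n'=(2\eta t,\kappa m),
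$$

and they are complementary subspaces of $\mathbb C^6$.

For any $s\to d$ mode with parent lifetime $\tau_i$, define the seminorm $\|g\|_i^2=\tau_i\,g^\dagger R_ig$, and set

$$
a_i=\max_{0\ne g\in\ker R_{\pi\pi}}\frac{\|g\|_i^2}{\|g\|_\pi^2},\qquad 
b_i=\max_{0\ne g\in\ker R_\pi}\frac{\|g\|_i^2}{\|g\|_{\pi\pi}^2}. \tag{17}
$$

Both are finite, because the kernels intersect only at zero. For radiative modes, a lower cut on the photon energy is understood.

Decompose any coupling as $g=g'+g''$, with $g'\in\ker R_{\pi\pi}$ and $g''\in\ker R_\pi$. Then $\|g'\|_\pi=\|g\|_\pi$ and $\|g''\|_{\pi\pi}=\|g\|_{\pi\pi}$, so

$$
\|g\|_i\le\|g'\|_i+\|g''\|_i\le\sqrt{a_i}\,\|g\|_\pi+\sqrt{b_i}\,\|g\|_{\pi\pi}. \tag{18}
$$

By positivity, $\rho=\sum_jg_jg_j^\dagger$ at each mass. Equation (5) then reads $d\mathcal B_i/dm^2=\sum_j\|g_j\|_i^2$. Applying Eq. (18) to each $g_j$, and Minkowski's inequality to the sum, proves Eq. (1).

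A second use of Minkowski's inequality gives, for any mass window below 219 MeV,

$$
\sqrt{\mathcal B_i}\le\Big(\int a_i\,d\mathcal B_\pi\Big)^{1/2}+\Big(\int b_i\,d\mathcal B_{\pi\pi}\Big)^{1/2}. \tag{19}
$$

The result is optimal in three respects.

- **The coefficients cannot be lowered.** Each maximum in Eq. (17) is attained within one $J^P$ block, and hence by a single boson. For that boson one kaon rate vanishes and Eq. (1) is an equality.
- **Both modes are needed.** Each of the two kernels is nonzero.
- **The range cannot be extended.** A $0^-$ coupling with $219<m<251$ MeV induces $\Sigma^+\to pX$ but neither kaon decay.

The charge-conjugate argument bounds all $\bar s\to\bar d$ modes. A $K_L$ or $K_S$ amplitude is a sum of one amplitude of each type. The triangle inequality then gives a bound of the form (1) for those modes too, although we do not claim that it is optimal.

Leading-order ChPT enters through Eq. (16) and the values of the coefficients. Beyond that order, a finite bound persists as long as $R_\pi+R_{\pi\pi}$ remains positive definite.

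## 5 Implications for rare hyperon decays

### 5.1 Baryonic matrix elements

For $B_1\to B_2+{\rm inv}$ we work at leading order in $(M_1-M_2)/M_1$. In the baryon rest frame, the surviving matrix elements are

$$
\langle V^0\rangle=f_1,\qquad\langle A^j\rangle=g_1\sigma^j,\qquad\langle\bar d\sigma^{jk}s\rangle=g_T\,\epsilon^{jkl}\sigma^l .
$$

In this section $g_1$ denotes the axial charge. Let $\omega=(M_1^2-M_2^2+m^2)/(2M_1)$ and $k^2=\omega^2-m^2$.

Project on the timelike, longitudinal and two transverse polarizations, and multiply the squared amplitudes by the phase-space factor $k/2\pi$. This gives

$$
R^{0^+}=\frac{k\,\omega^2f_1^2}{2\pi m^2},\qquad 
R^{0^-}=\frac{k^3g_1^2}{2\pi m^2},\qquad 
R^{1^-}=\frac{k^3}{2\pi m^2}\,{\rm diag}(f_1^2,\,2g_T^2),
$$

$$
R^{1^+}=\frac k{2\pi}\big(h_Lh_L^T+2h_Th_T^T\big),\qquad 
h_L=\Big(\frac{g_1\omega}m,\,g_T\Big),\quad h_T=\Big(g_1,\,\frac{g_T\omega}m\Big). \tag{20}
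$$

The relative sign within $h_{L,T}$ follows from the Gordon identity

$$
\bar u_2\,i\sigma^{\mu\nu}q_\nu\gamma_5u_1=\bar u_2\big[(p+p')^\mu+(M_1-M_2)\gamma^\mu\big]\gamma_5u_1 .
$$

### 5.2 The optimal coefficients

Let $\xi=\tau_{B_1}/\tau_{K^+}$ and $D=t^2(2-\eta\kappa m^2)^2$. Equation (17) gives $b=\max(b^{0^-},b^{1^-},b^{1^+})$, where

$$
b^{0^-}=\frac{2\xi k^3g_1^2(1-m^2/m_K^2)^2}{\pi N\langle\!\langle\lambda\rangle\!\rangle},\qquad
b^{1^-}=\frac{\xi k^3(2g_T^2+t^2m^2f_1^2)}{\pi ND\,\langle\!\langle s\lambda\rangle\!\rangle}, \tag{21}
$$

and $b^{1^+}$ is the larger eigenvalue of $\xi\,(R_{\pi\pi}^{1^+})^{-1}R^{1^+}$. Similarly,

$$
a=\xi\,\max\left\{\frac{4m_K^2\,k\,\omega^2f_1^2}{p_\pi(m_K^2-m_\pi^2)^2},\ \ \frac{k^3(4t^2f_1^2+2\kappa^2m^2g_T^2)}{p_\pi^3\,D}\right\}. \tag{22}
$$

To evaluate these expressions, write

$$
R_{\pi\pi}^{1^+}=N\begin{pmatrix}K_1&(t/m)K_2\\(t/m)K_2&(t/m)^2K_3\end{pmatrix}.
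$$

Table 1 lists the required integrals. They were evaluated by five-point Gauss-Chebyshev quadrature, with $m_K=493.7$ MeV and $m_\pi=137.3$ MeV.

| $m$ [MeV] | $\langle\!\langle\lambda\rangle\!\rangle$ | $\langle\!\langle s\lambda\rangle\!\rangle$ | $K_1$ | $K_2$ | $K_3$ |
|---|---|---|---|---|---|
| 0 | 32.0 | 4.18 | – | – | – |
| 50 | 23.4 | 2.89 | 3389 | 108.0 | 7.836 |
| 100 | 9.31 | 1.02 | 637.2 | 51.07 | 4.999 |
| 150 | 1.49 | 0.142 | 97.31 | 11.852 | 1.5058 |

*Table 1: Phase-space integrals, in units of $10^{-6}$ times the appropriate power of GeV. As $m\to0$, the two $1^+$ eigenvalues tend to $b^{0^-}$ and $b^{1^-}$.*

We take the charges $(f_1,g_1,g_T)$ from Ref. [1]:

- $\Lambda\to n$: $(-1.22,-0.88,-0.73)$, with $\xi=0.0212$.
- $\Sigma^+\to p$: $(-1.00,0.33,0.20)$, with $\xi=0.00648$.
- $\Xi^0\to\Lambda$: $(1.22,0.21,0.24)$, with $\xi=0.0234$.

Table 2 shows the results for $\eta=+1$, which gives the larger coefficients. For every entry, $a<0.02$.

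| $m$ [MeV] | $\Lambda\to n$ | $\Sigma^+\to p$ | $\Xi^0\to\Lambda$ |
|---|---|---|---|
| 0 | 34, 100, **100** | 3.9, 6.3, **6.3** | 3.1, 18, **18** |
| 50 | 40, 130, **140** | 4.9, 8.7, **9.8** | 3.8, 24, **27** |
| 100 | 60, 240, **340** | 9.4, 21, **26** | 6.4, 51, **87** |
| 150 | 85, 470, **1900** | 35, 110, **160** | 16, 180, **800** |

*Table 2: The values of $b^{0^-}$, $b^{1^-}$ and $b^{1^+}$. The bold entry is the coefficient $b$ in Eq. (1).*

The first row provides a check. For a massless dark photon, Ref. [1] lists hyperon branching ratios of $8.0\times10^{-9}$, $4.9\times10^{-10}$ and $1.4\times10^{-9}$ when $\mathcal B_{\pi\pi}=7.8\times10^{-11}$. The ratios are 103, 6.3 and 18, in agreement with the table.

These are leading-order values, and higher orders could plausibly change them by a factor of two. A chiral quark model gives a dipole rate for $K^+\to\pi^+\pi^0X$ about an order of magnitude larger than ours [10]. That rate would lower the dipole-dominated coefficients.

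### 5.3 Experimental status

NA62 limits $\mathcal B(K^+\to\pi^+X)$ at the level of $10^{-11}$ to $10^{-9}$ in this mass range [19]. The first term of Eq. (1) is therefore negligible.

OKA finds $\mathcal B(K^+\to\pi^+\pi^0a)<4.4\times10^{-6}$ or better for masses up to 200 MeV [25]. For a massless dark photon it finds $2.5\times10^{-6}$ [26]. Using the weaker number for an invisible state with arbitrary couplings gives:

| $m$ [MeV] | $\mathcal B(\Lambda\to nX)$ | $\mathcal B(\Sigma^+\to pX)$ | $\mathcal B(\Xi^0\to\Lambda X)$ |
|---|---|---|---|
| 50 | $\lesssim6\times10^{-4}$ | $\lesssim4\times10^{-5}$ | $\lesssim1\times10^{-4}$ |
| 100 | $\lesssim2\times10^{-3}$ | $\lesssim1\times10^{-4}$ | $\lesssim4\times10^{-4}$ |

*Table 3: Indicative limits, allowing for all cancellations among couplings.*

These numbers assume that the OKA acceptance for a massive spin-1 state is comparable to that for a pseudoscalar. They are therefore not confidence limits.

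For comparison, the BESIII limit of $3.2\times10^{-5}$ on $\Sigma^+\to pX$ applies to a massless particle [27]. For massive vectors, Ref. [8] relies on the room left by the measured hyperon branching fractions. That room is of order $10^{-2}$ for $\Lambda$ and $\Sigma^+$, roughly one to two orders of magnitude above Table 3.

## 6 Flagship measurements

The results single out the following measurements.

- **The missing-mass spectrum of $K^+\to\pi^+\pi^0+{\rm inv}$.** Together with the existing two-body search, it leaves no blind direction below 219 MeV. Limits should be binned in $m$, with acceptances given for the amplitudes of Section 4.2. At $m=100$ MeV, a limit of $10^{-8}$ would imply $\mathcal B(\Sigma^+\to pX)\lesssim3\times10^{-7}$ for any couplings.
- **$\Sigma^+\to p+{\rm inv}$ between 219 and 251 MeV.** This is the only window among the octet $B_1\to B_2$ decays of $\Lambda$, $\Sigma^+$ and $\Xi$ that the two kaon modes do not control. The $\Lambda\to n$, $\Xi^0\to\Lambda$ and $\Xi\to\Sigma$ endpoints all lie below 219 MeV, so Eq. (19) bounds their total rates.
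- **Visible resonances in $K^+\to\pi^+X$.** A $K_L$ excess caused by CP violation in the decay requires such a signal, by Eq. (8). This motivates extending the NA62 diphoton search below 207 MeV.

## 7 Conclusions

For any dark sector coupled through $s\to d$ bilinears, two charged-kaon spectra bound all missing-energy channels below 219 MeV. The reduction to spectral functions and the CPT relation are exact in the dark interactions. The absence of blind directions and the hyperon coefficients are established at leading order in the hadronic expansions. In this mass range other channels can still offer better experimental sensitivity, but they cannot probe a coupling to which both kaon modes are blind.

For local $\Delta I=1/2$ portals, the GN bound needs no assumption about CP violation when the dark sector is invisible. When some dark states decay visibly, CP violation in the decay can exceed the bound by an arbitrary factor, and a visible $K^+$ signal must then accompany it.
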